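\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\mod}{\operatorname{mod}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title[Semi-regular components without external short paths]
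{A direct approach to semi-regular components\\ without external short paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of the theorem of Jaworska, Malicki and Skowro\'nski on semi-regular
Auslander-Reiten components without external short paths. The classification of quasi-tilted
algebras and the theory of their wild components are replaced by an elementary argument
inside the given component.
\end{abstract}

\maketitle

\section{Introduction and the main results}

All algebras in this note are basic connected artin algebras over a commutative artin ring $K$,
and all modules are finitely generated right modules. Given an algebra $A$, we write $\mod A$ for
its module category, $\rad^\infty_A$ for the infinite radical, $D$ for the standard duality,
$\Gamma_A$ for the Auslander-Reiten quiver, and $\tau$, $\tau^-$ for the translations. A
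\emph{path} is always a path of arrows of $\Gamma_A$. A \emph{brick} is a module whose
endomorphism ring is a division ring.

A component $\cC$ of $\Gamma_A$ is \emph{faithful} if its annihilator $\ann_A(\cC)$ is zero,
\emph{sincere} if each simple module is a composition factor of one of its modules, and
\emph{generalized standard} if $\rad_A^\infty$ vanishes on it. It has \emph{no external short path}
\cite{RS} if it contains every indecomposable module $N$ with $\Hom(\cC,N)\neq0$ and
$\Hom(N,\cC)\neq0$. A sincere family $\cT$ of pairwise orthogonal generalized standard components
is \emph{separating} if the other indecomposable modules fall into two classes $\cP$ and $\cQ$
such that
\[\Hom(\cT,\cP)=\Hom(\cQ,\cT)=\Hom(\cQ,\cP)=0\]
and every homomorphism from $\cP$ to $\cQ$ factors through $\add\cT_0$, for each component
$\cT_0$ of $\cT$. Stable tubes are counted among both ray tubes and coray tubes.

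Our purpose is to reprove the two main theorems of Jaworska, Malicki and Skowro\'nski \cite{JMS}.

\begin{theorem}\label{thm1}
Suppose that a component $\cC$ of $\Gamma_A$ has no projective module and no external short path,
and put $B=A/\ann_A(\cC)$. Then we are in one of two situations.
\begin{itemize}
\item[(i)] $B\cong\End_H(T)$ for a hereditary algebra $H$ and a tilting $H$-module $T$ with no
indecomposable preinjective summand, and $\cC$ is the connecting component attached to $T$.
\item[(ii)] $B^{\rm op}$ is almost concealed canonical, and $\cC$ is a faithful member of a
separating family of coray tubes of $\Gamma_B$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
Suppose that a component $\cC$ of $\Gamma_A$ has no injective module and no external short path,
and put $B=A/\ann_A(\cC)$. Then we are in one of two situations.
\begin{itemize}
\item[(i)] $B\cong\End_H(T)$ for a hereditary algebra $H$ and a tilting $H$-module $T$ with no
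indecomposable preprojective summand, and $\cC$ is the connecting component attached to $T$.
\item[(ii)] $B$ is almost concealed canonical, and $\cC$ is a faithful member of a separating
family of ray tubes of $\Gamma_B$.
\end{itemize}
\end{theorem}

The proof in \cite{JMS} shows that $B$ is quasi-tilted, applies the Happel--Reiten classification
of hereditary categories with a tilting object \cite{HRe}, and then inspects all components of all
the algebras that can occur. The main work is to exclude the wild components. It rests on the
structure theory of wild tilted algebras \cite{K1}, \cite{K2}, \cite{St} and of wild canonical type
\cite{LP1}, \cite{M}, and on a lemma of Baer \cite{Ba}. Later papers, such as \cite{JMS2} and
\cite{MS}, follow the same route or quote the result, and we know of no other proof.

We use none of this machinery. Say that $V$ \emph{precedes} $W$ in $\cC$ if there is a sequence of
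non-zero homomorphisms $V=V_0\to\dots\to V_t=W$, $t\geq0$, between modules of $\cC$. The
\emph{core} of $\cC$ is the set of modules of $\cC$ which precede all modules of $\cC$. An empty
core leads at once to case (i) of Theorem \ref{thm1}. The wild components are disposed of, all
together, by the following result.

\begin{theorem}\label{thm3}
Let $\cC$ be a sincere component of $\Gamma_A$ with no projective module and no external short
path. If the core of $\cC$ is non-empty, then $\cC$ contains an oriented cycle.
\end{theorem}

The idea is as follows. In an acyclic component with non-empty core we find a $\tau^-$-orbit of
bricks along which homomorphisms go only backwards. Iterated extensions of these bricks give
infinitely many indecomposable modules, whereas sectional paths leave room for only finitely many.

Besides standard Auslander-Reiten and tilting theory, we quote four results, stated in Section 3.
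They are Liu's description of the cyclic semi-regular components, his criterion for tilted
algebras, the theorem of Reiten and Skowro\'nski on sincere stable tubes, and the characterization
of almost concealed canonical algebras by Lenzing and Skowro\'nski. The third is the previously
known special case of Theorem \ref{thm1} in which $\cC$ is a stable tube; it predates \cite{HRe},
and we do not reprove it. None of the four is used for Theorem \ref{thm3}.

Several ideas are borrowed. Our elementary modules imitate those of Kerner and Lukas \cite{KL},
and Proposition \ref{prop:orbit} is a substitute for the lemmas of Kerner \cite{K1} and Baer
\cite{Ba} on regular modules. Lemma \ref{lem:torsion} adapts the usual criterion for a torsion pair
to split, Lemma \ref{lem:elem}(ii) is a variant of the Happel--Ringel lemma \cite{HRi}, and
Lemma \ref{lem:tower} is an instance of Ringel's simplification \cite{R1}.

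Theorem \ref{thm3} is proved in Section 2, and Theorems \ref{thm1} and \ref{thm2} are deduced in
Section 3. Unexplained notions may be found in \cite{ASS}, \cite{ARS}, \cite{R2} and \cite{SS}.

\section{Proof of Theorem \ref{thm3}}

In this section $\cC$ is a sincere component of $\Gamma_A$ with no projective module and no
external short path, and $\cK$ is its core. We write $\hom(X,Y)$ for the length of $\Hom(X,Y)$ over
$K$. Let $\cG$ be the smallest torsion class, and $\cF$ the smallest torsion-free class,
containing $\cC$.

\begin{lemma}\label{lem:basic}
Let $U$ and $V$ belong to $\add\cC$.
\begin{itemize}
\item[(i)] $\id V\leq1$ and $\Ext^1(-,V)\cong D\Hom(\tau^-V,-)$.
\item[(ii)] $\tau^-$ is a functor on $\add\cC$. The map $\Hom(U,V)\to\Hom(\tau^-U,\tau^-V)$ is
surjective, and its kernel consists of the maps factoring through injective modules.
\item[(iii)] If $\Hom(\tau^-V,V)=0$, then the number of non-isomorphic indecomposable summands of
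$V$ is at most the rank of $K_0(A)$.
\item[(iv)] $\add\cC=\cG\cap\cF$. In particular, $\add\cC$ is closed under extensions.
\item[(v)] An indecomposable injective module $I$ with $\Hom(I,\cC)\neq0$ lies in $\cC$.
\end{itemize}
\end{lemma}

\begin{proof}
An indecomposable projective module lies outside $\cC$ and, by sincerity, has a non-zero map to
$\cC$. Hence $\Hom(\cC,A)=0$, and (i) and (ii) follow from the Auslander-Reiten formulas. The module
in (iii) is a partial cotilting module, by (i), so Bongartz's lemma applies. Finally, a module $N$
which is an indecomposable summand of a module in $\cG\cap\cF$, or is as in (v), satisfies
$\Hom(\cC,N)\neq0$ and $\Hom(N,\cC)\neq0$.
\end{proof}

We shall use two properties of the core without comment. First, an indecomposable module $N$ with
$\Hom(\cC,N)\neq0$ and $\Hom(N,\cK)\neq0$ lies in $\cK$; in particular $\tau\cK\subseteq\cK$.
Second, every $V\in\cK$ precedes $\tau V$, so it has a non-zero non-isomorphism to a module of
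$\cK$, and hence a direct successor in $\cK$.

\begin{lemma}\label{lem:torsion}
Let $\cN$ be a torsion class in $\mod A$ such that $\tau^-V\in\cN$ for all $V\in\cN\cap\cC$. If
$\cN$ meets $\cK$, then $\cN$ contains $\cC$.
\end{lemma}

\begin{proof}
Let $V\to W$ be a non-zero map in $\cC$ with $V\in\cN$. We have to show that $W\in\cN$. The largest
submodule $U$ of $W$ lying in $\cN\cap\cG$ is non-zero and belongs to $\add\cC$. So
$\tau^-U\in\cN\cap\cG$, and $\Ext^1(W/U,U)\cong D\Hom(\tau^-U,W/U)=0$. Thus $U=W$.
\end{proof}

Call $S\in\cK$ \emph{elementary} if any two non-zero maps $U\to S\to W$ with $U,W\in\cK$ have
non-zero composite. Such a module has no non-zero endomorphism of square zero, so it is a brick.

\begin{lemma}\label{lem:elem}
\begin{itemize}
\item[(i)] For each $V\in\cK$ there are elementary modules $S_1,\dots,S_t$, not longer than $V$,
such that $\hom(U,V)\leq\sum_i\hom(U,S_i)$ for all $U\in\cK$.
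\item[(ii)] Every injective module $I$ in $\cK$ is elementary.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $V$ is not elementary, there is a non-zero, non-injective map $b\colon V\to W$ with
$W\in\cK$. We have $\hom(U,V)\leq\hom(U,\Ker b)+\hom(U,\Img b)$. The indecomposable summands of
$\Ker b$ and $\Img b$ which receive a non-zero map from $\cK$ lie in $\cK$ and are shorter than
$V$. Apply induction.

(ii) Let $b\colon I\to W$ be a non-zero map with $W\in\cK$ and $\Hom(\cC,\Ker b)\neq0$. We claim
that $b$ is surjective. The largest submodule $N$ of $\Ker b$ lying in $\cG$ is non-zero and belongs
to $\add\cC$. Write $b=g\pi$ with $\pi\colon I\to Z=I/N$. Since $\Hom(\cC,\Ker g)=0$, the map
$\Hom(\tau^-N,g)$ is injective, and so $\Ext^1(g,N)$ is surjective. Now
$\Ext^1(-,N)=\Hom(-,Z)/\pi\Hom(-,I)$, so $1_Z=hg+\pi u$ for some $h$ and $u$. As $\pi$ is a radical
map, $hg$ is invertible. Hence $g$ is an isomorphism, which proves the claim.

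If $I$ is not elementary, such a map $b$ exists; choose it with $W$ shortest. Take a non-zero
non-isomorphism $W\to W'$ in $\cK$. By the claim the composite $I\to W'$ is non-zero, and by the
claim again it is surjective. So $W'$ is shorter than $W$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tower}
Let $\cS$ be a set of pairwise orthogonal bricks in $\cC$, and let $S_1,S_2,\dots$ be a sequence in
$\cS$ with $\Ext^1(S_m,S_{m+1})\neq0$ for all $m$. Then there are modules $X_m\in\cC$, $m\geq1$,
such that $X_m$ has a filtration with factors $S_1,\dots,S_m$ and $\Hom(X_m,S)\cong\Hom(S_1,S)$ for
all $S\in\cS$.
\end{lemma}

\begin{proof}
Put $X_1=S_1$, and suppose that $X_m\supseteq S_m$ is constructed. Since $\id S_{m+1}\leq1$, there
is a non-split sequence $0\to S_{m+1}\to X_{m+1}\to X_m\to0$. A map from $X_{m+1}$ to $S\in\cS$
vanishes on $S_{m+1}$, for otherwise it would split the sequence. So
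$\Hom(X_{m+1},S)\cong\Hom(X_m,S)$. Each non-zero summand of $X_m$ has a non-zero map to $\cS$.
Hence $X_m$ is indecomposable, and it lies in $\cC$ by Lemma \ref{lem:basic}(iv).
\end{proof}

For the rest of this section we assume that $\cK\neq\emptyset$ and that $\cC$ has no oriented
cycle. For a module $M$ we abbreviate $\tau^{-k}M$ to $M_k$.

\begin{lemma}\label{lem:start}
There is an epimorphism $S\to M$ in $\cK$, with $S$ elementary, such that:
\begin{itemize}
\item[(i)] all $M_k$, $k\geq0$, are bricks in $\cK$, and $M_k\not\cong S$ for $k\geq1$;
\item[(ii)] if $i\geq1$ and $\Hom(M_i,M)\neq0$, then $\Hom(M_j,S)\neq0$ for some $1\leq j\leq i$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(ii), $\tau^-$ sends a brick to a brick or to zero. Call $V\in\cK$ an
\emph{exit} if $\tau^-V\notin\cK$; this includes $\tau^-V=0$. If there is no exit, take for $S=M$
any elementary module.

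Otherwise, there are finitely many exits, by Lemma \ref{lem:basic}(iii). As $\cC$ is acyclic, we
can choose an exit $S$ from which no non-trivial path leads to an exit. Let $M\in\cK$ be a direct
successor of $S$. Then all $M_k$ lie in $\cK$ and differ from $S$. The module $S$ is injective,
since otherwise an arrow $\tau^-S\to\tau^-M$ would put $\tau^-S$ in $\cK$. So $S$ is elementary,
$M$ is a summand of $S/\soc S$, and we have an epimorphism $p\colon S\to M$. Since $S$ is a brick,
$\Hom(M,S)=0$; that is, $\soc S$ is not a composition factor of $M$.

Suppose that $M$ is not a brick, and take $0\neq\varphi\in\End(M)$ with $\varphi^2=0$. Pulling back
$S\to S/\soc S$ along $\varphi$, we get a sequence $0\to\soc S\to E\to M\to0$ and a non-zero map
$a\colon E\to S$. The sequence does not split, as $\Hom(M,S)=0$. The factor $\soc S$ occurs only
once in $E$, so it lies in one summand of any decomposition, and it follows that $E$ is
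indecomposable. Moreover $E$ contains $\Ker\varphi\supseteq\varphi(M)$, so $E\in\cK$. Now
$a\neq0$ and $\varphi p\neq0$, while $\varphi pa=0$. This is impossible for elementary $S$, and (i)
follows.

For (ii), view a non-zero map $M_i\to M$ as a map to $S/\soc S$. If it lifts to $S$, take $j=i$. If
not, then $\Ext^1(M_i,\soc S)\neq0$. So $\soc S$ embeds in $\tau M_i=M_{i-1}$, and
$\Hom(M_{i-1},S)\neq0$. This forces $i\geq2$, and we take $j=i-1$.
\end{proof}

\begin{proposition}\label{prop:orbit}
There are $M\in\cK$ and $n\geq1$ such that all $M_k$, $k\geq0$, are bricks with $\Hom(DA,M_k)=0$,
and
\[\Hom(M_l,M_k)=0\ \text{ if }\ l<k\ \text{ or }\ k<l<k+n,\qquad \Hom(M_n,M_0)\neq0.\]
\end{proposition}

\begin{proof}
Take $S$ and $M$ from Lemma \ref{lem:start}. A non-zero map $M_l\to M_k$ is called \emph{forward} if
$l<k$, and \emph{backward} if $l>k$. By Lemma \ref{lem:basic}(ii), such a map comes from a non-zero
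map $M_{l-i}\to M_{k-i}$, for each $i\leq\min(k,l)$.

(1) \emph{Forward and backward maps cannot both exist.} A backward map $M_l\to M_k$ yields
$\Hom(M_j,S)\neq0$ for some $1\leq j\leq l-k$, and a forward one yields $\Hom(S,M_{k-l})\neq0$.
Suppose that both kinds exist, and let $j,k\geq1$ be minimal with $\Hom(M_j,S)\neq0$ and
$\Hom(S,M_k)\neq0$. The composite $M_j\to S\to M_k$ is non-zero. By what was just said, $j>k$
contradicts the minimality of $j$, and $j<k$ that of $k$. So it is an automorphism of the brick
$M_k$, and $M_k\cong S$, which is excluded.

(2) \emph{Some elementary module $S'$ satisfies $\Hom(M_l,S')\neq0$ for infinitely many $l$.}
Otherwise, by Lemma \ref{lem:elem}(i), there is $l_0$ such that for $l\geq l_0$ the module $M_l$ has
no non-zero map to $M$ or to an injective module of $\cK$. By Lemma \ref{lem:basic}(ii), the map
$\Hom(M_l,\tau^{k+1}M)\to\Hom(M_{l+1},\tau^kM)$ is then injective for $l\geq l_0$ and $k\geq0$.
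Induction on $k$ gives $\Hom(M_l,\tau^kM)=0$. So the torsion class
$\{V:\Hom(V,\tau^kM)=0\text{ for all }k\geq0\}$ contains $M_{l_0}$ but not $M$. By Lemma
\ref{lem:basic}(ii) it satisfies the hypothesis of Lemma \ref{lem:torsion}, a contradiction.

(3) \emph{For each $V\in\cC$ we have $\Hom(V,M_k)=0$ for almost all $k$.} The modules with this
property form a torsion class, which again satisfies the hypothesis of Lemma \ref{lem:torsion}. It
contains $S'$, since otherwise the composites $M_l\to S'\to M_k$ would include both forward and
backward maps. Hence it contains $\cC$.

(4) By (3) and Lemma \ref{lem:basic}(v), there is $d$ such that $\Hom(M\oplus DA,M_k)=0$ for
$k\geq d$. If there were no backward map $M_l\to M_k$ with $k\geq d$, then
$\bigoplus_{t=1}^sM_{t(d+1)}$ would violate Lemma \ref{lem:basic}(iii) for large $s$. So there is
such a map, and by (1) there are no forward maps. Replace $M$ by $M_d$, and let $n\geq1$ be minimal
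with $\Hom(M_n,M_0)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We derive a contradiction from Proposition \ref{prop:orbit}. The bricks $M_0,\dots,M_{n-1}$ are
pairwise orthogonal. We have $\Ext^1(M_{i+1},M_i)\neq0$ and
$\Ext^1(M_0,M_{n-1})\cong D\Hom(M_n,M_0)\neq0$. So Lemma \ref{lem:tower} provides infinitely many
modules $X_m\in\cC$ filtered by these bricks. The functor $\tau^-\cong\Ext^1(DA,-)$ is exact on
modules $V\in\add\cC$ with $\Hom(DA,V)=0$. Therefore, for $a\geq0$, the module $\tau^{-a}X_m$ is
non-zero and filtered by $M_a,\dots,M_{a+n-1}$. Consequently
\begin{equation}\tag{$*$}
\Hom(\tau^{-a}X_m,\tau^{-b}X_{m'})=0\qquad\text{for }a\geq0,\ b\geq a+n\text{ and all }m,m'.
\end{equation}

The orbit graph of $\cC$ is connected and locally finite, so deleting the orbits of the injective
modules leaves finitely many connected components. One of them contains the orbit of $X_m$ for
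infinitely many $m$. Let $X$ and $X'$ be two of these modules, and let $d$ be the distance between
their orbits in that component. A shortest walk gives a sectional path of length $d$ from $X$ to
$\tau^{-s}X'$, for some $s\in\mathbb Z$, and a sectional path from $\tau^{-s}X'$ to $\tau^{-d}X$.
These paths can be translated by any power of $\tau^-$, and sectional paths have non-zero composite
\cite{BS}. So $(*)$ gives $s<n$ and $d-s<n$, whence $d<2n$ and $|s|<n$. For fixed $X$ this leaves
only finitely many possibilities for $X'$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

We begin with the four quoted results. A full subquiver $\Sigma$ of $\Gamma_A$ is a \emph{cut} if
the following holds for each arrow $X\to Y$: if $X\in\Sigma$, then exactly one of $Y$, $\tau Y$ is
in $\Sigma$, and if $Y\in\Sigma$, then exactly one of $X$, $\tau^-X$ is in $\Sigma$.
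\begin{itemize}
\item[(A)] A component with an oriented cycle and no projective module is a coray tube \cite{L1}.
\item[(B)] A cut $\Sigma$ with $\Hom(\Sigma,\tau\Sigma)=0$ is finite and acyclic. If it is also
faithful, then $A\cong\End_H(T)$ is tilted and $\Sigma$ is the slice determined by $T$ \cite{L2}.
\item[(C)] A sincere stable tube without external short paths belongs to a separating family of
stable tubes, and the algebra is concealed canonical \cite{RS} (see also \cite{LP2}).
\item[(D)] If $\Gamma_A$ has a separating family of coray tubes, then $A^{\rm op}$ is almost
concealed canonical \cite[Theorem 3.4, Corollary 3.5]{LS}.
\end{itemize}
The paper \cite{LS} is written over an algebraically closed field. We use its characterization for
artin algebras, as is done in \cite{JMS} and \cite{JMS2}.

Until the final proof, $\cC$ is a faithful component of $\Gamma_A$ with no projective module and no
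external short path, and $\cK$ is its core.

\begin{proposition}\label{prop:tilted}
If $\cK$ is empty, then $A$ is tilted and $\cC$ is a connecting component.
\end{proposition}

\begin{proof}
For any $V,W\in\cC$ there is a path from $\tau^kV$ to $W$ for all large $k$. So we can choose
$V\in\cC$ preceding all injective modules of $\cC$. Let $\cU$ be the set of modules preceded by
$V$. Since $\cU\neq\cC$, no $\tau$-orbit is contained in $\cU$. Every orbit meets $\cU$: translate a
path from $\tau^kV$ to $W$ by $\tau^-$ until it starts at $V$ or passes through an injective module.
Hence $\Sigma=\{X\in\cU:\tau X\notin\cU\}$ meets each orbit exactly once, and clearly
$\Hom(\Sigma,\tau\Sigma)=0$.

Let $X\to Y$ be an arrow. If $X\in\Sigma$, then $Y\in\cU$ and $\tau^2Y\notin\cU$, so exactly one of
$Y$, $\tau Y$ is in $\Sigma$. If $Y\in\Sigma$, then $\tau X\notin\cU$. So either $X\in\Sigma$, or
$X\notin\cU$, in which case $X$ is not injective and $\tau^-X\in\Sigma$. Thus $\Sigma$ is a cut,
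finite and acyclic by (B). Moving away from $\Sigma$ mesh by mesh, we reach each module of $\cC$ as
a submodule or a quotient of a direct sum of modules reached earlier. So $\Sigma$ is faithful, and
(B) applies.
\end{proof}

Assume now that $\cC$ is a coray tube. We recall its shape from \cite[Chapter 4]{R2} and
\cite[Chapter XV]{SS}. It is the disjoint union of finitely many corays $\dots\to W_2\to W_1$, whose
arrows are epimorphisms. Each vertex is the source of at most one further arrow, which we call
\emph{ascending}. Almost all vertices lie on finitely many rays, that is, infinite sectional paths
of ascending arrows. Each ray meets each coray infinitely often, at higher and higher vertices.

It follows that the rays lie in $\cK$, so $\cC\setminus\cK$ is finite. Also, if a ray meets a coray
in $W$ and later in $W^*$, then the composite $W^*\to W\to W^*$ is non-zero and not invertible. So
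$\cC$ contains only finitely many bricks.

\begin{lemma}\label{lem:growth}
Let $V$ be an indecomposable module, and let $r(W)$ be the length of $\rad_A^\infty(W,V)$. Then
either $r$ vanishes on $\cC$, or $r$ is unbounded on every infinite subset of $\cC$.
\end{lemma}

\begin{proof}
Let $u\colon W\to W'$ be an irreducible map for the ascending arrow at $W$, with $W'=0$ if there is
none. We claim that $\rad_A^\infty(u,V)$ is surjective, and argue by induction on the height of $W$
in its coray. Complete $u$ to a source map $(u,v)\colon W\to W'\oplus W''$, where $W''$ is the next
module on the coray or zero. Any $f\in\rad_A^\infty(W,V)$ has the form $f'u+f''v$ with $f'$ and
$f''$ in $\rad_A^\infty$. If $W$ is injective, there is no ascending arrow at $W''$, so $f''=0$ by
induction. Otherwise $f''$ factors, by a map in $\rad_A^\infty$, through the map $W''\to\tau^-W$ of
the almost split sequence. Then $f''v$ factors in the same way through $u$, which proves the claim.

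So $r$ does not decrease along a ray, nor going up a coray. If $r\neq0$, then $r$ is therefore
positive high up on every coray. Suppose that it is bounded on some coray, hence constant from some
vertex $W$ on; we may take $W$ on a ray. With $W^*$ as above, the nilpotent endomorphism
$W\to W^*\to W$ acts surjectively on $\rad_A^\infty(W,V)\neq0$, which is absurd.
\end{proof}

\begin{proposition}\label{prop:standard}
The tube $\cC$ is generalized standard, and it contains a module with no non-zero map to an
injective module of $\cC$.
\end{proposition}

\begin{proof}
There are finitely many elementary modules, and they are partially ordered by the relation
$\Hom(S,S')\neq0$. The maximal ones form a set $\cS$ of pairwise orthogonal bricks. By Lemma
\ref{lem:elem}(i), each module of $\cK$ has a non-zero map to an elementary module, and hence to
$\cS$.

Let $S\in\cS$, with source map $S\to E$. Some summand of $E$ lies in $\cK$, so there is a non-zero
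map $E\to S'$ with $S'\in\cS$. The composite $S\to S'$ is not invertible, so it is zero. Thus
$\Hom(\tau^-S,S')\neq0$, that is, $\Ext^1(S',S)\neq0$. As $\cS$ is finite, Lemma \ref{lem:tower}
applies to some periodic sequence $S_1,S_2,\dots$ in $\cS$, and gives modules $X_m\in\cK$.

The sequence $\hom(X_m,V)$ is bounded for $V\in\cS$. Hence it is bounded for every elementary $V$,
and then for every $V\in\cK$, by Lemma \ref{lem:elem}(i). If $V$ lies in the finite set
$\cC\setminus\cK$, then iterated sink maps and the Harada--Sai lemma give a map from a module of
$\add\cK$ to $V$ through which all maps $X_m\to V$ factor. So the sequence is bounded for all
$V\in\cC$, and $\cC$ is generalized standard by Lemma \ref{lem:growth}. For injective $I\in\cC$, the
boundedness of $\hom(X_m,I)=\sum_{i\leq m}\hom(S_i,I)$ gives $\Hom(S_1,I)=0$.
\end{proof}

\begin{proposition}\label{prop:separating}
The tube $\cC$ belongs to a separating family of coray tubes of $\Gamma_A$.
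\end{proposition}

\begin{proof}
Let $e$ be the idempotent such that $D(Ae)$ is the sum of the injective modules of $\cC$. Put
$C=A/AeA$ and $\cC'=\cC\cap\mod C$, which is non-empty by Proposition \ref{prop:standard}. Lemma
\ref{lem:basic}(v) gives $eA(1-e)=0$. So $Ne$ is a submodule of any module $N$, and $FN=N/Ne$
defines an exact functor to $\mod C$. For $Z\in\mod C$ we have
\begin{equation}\tag{$\dagger$}
\Hom(N,Z)=\Hom(FN,Z),\qquad \Hom(Z,N)\hookrightarrow\Hom(Z,FN).
\end{equation}
If $N$ is indecomposable with $Ne\neq0$, then each indecomposable summand $Z$ of $FN$ satisfies
$\Ext^1(Z,Ne)\neq0$. Hence $\Hom(Z,I/\soc I)\neq0$ for some injective $I\in\cC$, and so
$\Hom(Z,\cC)\neq0$. In particular, $F$ sends $\cC$ into $\add\cC'$.

(1) \emph{A stable tube over $C$.} The indecomposable injective $C$-modules are the indecomposable
injective $A$-modules outside $\cC$. So for $V\in\cC'$ we have $\Hom(DC,V)=0$, $\id_CV\leq1$ and
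$\tau_C^-V=F\tau^-V\in\cC'$. Thus $\tau_C^-$ is fully faithful on $\add\cC'$, and permutes the
finitely many bricks of $\cC'$. Let $\cT_0$ be the component of $\Gamma_C$ containing a shortest
module of $\cC'$, which is a brick. The neighbours in $\Gamma_C$ of a $\tau_C$-periodic module of
$\cC'$ lie in $\cC'$, by Lemma \ref{lem:basic}(iv), and are periodic as well. So $\cT_0$ is
contained in $\cC'$, and is a stable tube \cite{HPR}. It is sincere over $C$, by Lemma
\ref{lem:growth} applied to the injective $C$-modules. Since $\cC$ is generalized standard, the
modules of $\cC'\setminus\cT_0$ are orthogonal to $\cT_0$. Hence $\cT_0$ has no external short path
in $\mod C$.

By (C), $\cT_0$ belongs to a family $\cT^C$ of stable tubes of $\Gamma_C$ separating classes
$\cP^C$ and $\cQ^C$. Factoring injective envelopes and projective covers through $\add\cT_0$, we see
that each module of $\cP^C$ has a non-zero map to $\cT_0$, and each module of $\cQ^C$ has one from
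$\cT_0$. So $\cC'$ lies in $\cT^C$. It is a union of tubes, being closed under $\tau_C^-$ and
extensions. Let $\cO$ be the union of the other tubes of $\cT^C$, and let $\cP$ consist of the
indecomposable $A$-modules outside $\cC\cup\cO\cup\cQ^C$. Each module of $\cP$ has a non-zero map to
$\cC$, and therefore $\Hom(\cC,\cP)=0$.

(2) \emph{$F$ sends $\cP$ into $\add\cP^C$.} Let $N\in\cP$, where we may assume $Ne\neq0$, and let
$Z$ be an indecomposable summand of $FN$. It has a non-zero map to $\cC$, and by $(\dagger)$ one to
$\cC'$. So $Z\in\cP^C\cup\cC'$. Suppose that $Z\in\cC'$, and take an irreducible epimorphism
$Z'\to Z$ in its stable tube, with kernel $Z''\in\cC'$. Let $E$ be the pull-back of
$N\to FN\leftarrow Z'$. Then $FE=Z'$, so $E=W\oplus E'$ with $W$ indecomposable, $FW=Z'$ and
$FE'=0$. The submodule $Z''$ of $E$ lies in $W$, and so $W\in\cC$. The map $W\to N$ is non-zero,
because $F$ turns it into $Z'\to Z$. This contradicts $\Hom(\cC,\cP)=0$.

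(3) \emph{The family $\cC\cup\cO$ separates $\cP$ from $\cQ^C$.} By $(\dagger)$ and (2), the
remaining orthogonality, vanishing and factorization conditions are inherited from $\mod C$.
Moreover, if $N$ is indecomposable with $Ne\neq0$, then $FN$ has no summand in $\cO$. So the sink
maps of the modules of $\cO$ in $\mod C$ remain sink maps in $\mod A$. Hence the tubes of $\cO$ are
generalized standard components of $\Gamma_A$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
In Theorem \ref{thm1}, $\cC$ is a faithful component of $\Gamma_B$ with no projective module and no
external short path. If its core is empty, then $\cC$ is the connecting component of a tilted
algebra $B\cong\End_H(T)$, by Proposition \ref{prop:tilted}. Since $\cC$ contains no projective
module, $T$ has no preinjective summand \cite[VIII.4]{ASS}, and we are in case (i). If the core is
non-empty, then $\cC$ is a coray tube, by Theorem \ref{thm3} and (A). Proposition
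\ref{prop:separating} and (D) then give case (ii). Theorem \ref{thm2} is the dual statement.
\end{proof}

\end{document}
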